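\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\oW}{\overline W}
\newcommand{\head}[1]{\par\vskip .35in\noindent{\bf #1}\par\nobreak\medskip}
\newenvironment{stmt}[1]{\par\medskip\noindent #1.\ \itshape}{\par\medskip}
\newenvironment{pf}{\par\noindent{\bf Proof.}\ }{\qed\par\medskip}
\newcommand{\note}[1]{\par\medskip\noindent{\bf Note #1.}\ }

\begin{document}

\title[Algebraic homology classes of Eilenberg--MacLane spaces]
{The algebraic homology classes of\\ Eilenberg--MacLane spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The space $\cK_{2q}=K(\Z,2)\times\dots\times K(\Z,2q)$ is a direct limit of Chow varieties, and Michelsohn asked which of its homology classes are carried by algebraic cycles. We answer this question with integer coefficients. The algebraic classes form a free divided power algebra. Its generators are represented by explicit irreducible varieties and are dual to the admissible Steenrod monomials without Bocksteins, at all primes. We compute the integral Chow groups of every symmetric product $SP^d(\PP^q)$ and of every limit Chow variety of projective space. We find the exact range of $d$ and $q$ in which $SP^d(\PP^q)$ has non-algebraic $p$-torsion of even degree. Finally, we prove a unitriangular form of Michelsohn's conjecture on joins.
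\end{abstract}

\maketitle

\centerline{\bf Table of Contents}
\medskip
\begin{center}
\begin{tabular}{rl}
0.& Introduction\\
1.& Cycle Spaces and Divided Powers\\
2.& The Algebras $\Gamma(M_n)$\\
3.& The Homology Classes $\eta_{I,n}$\\
4.& The Algebraic Cycles $\oW_T$\\
5.& The Main Theorem\\
6.& Passing to Chow Varieties\\
7.& The Classes Which Are Not Algebraic\\
8.& Joins
\end{tabular}
\end{center}

\head{\S0. Introduction}

This paper determines the algebraic part of the integral homology of
$\cK_{2q}=K(\Z,2)\times\dots\times K(\Z,2q)$. By theorems of Dold--Thom [DT] and Lawson [L], for each $n\ge q$ this space is the limit, as $d\to\infty$, of the Chow varieties $\cC^q_d(\PP^n)$ of effective cycles of codimension $q$ and degree $d$. For $n=q$ these are the symmetric products $SP^d(\PP^q)$. Michelsohn [M] asked which homology classes come from algebraic cycles on these varieties. Her main theorem [M, Theorem 5.9] produces, for $0<k<n$, a cycle of order two on $SP^2(\PP^n)$ whose image in $H_{2n+2k}(K(\Z,2n))$ is detected by $Sq^{2k}$. She announced an analogue for odd primes, and conjectured that joins of her cycles correspond to longer admissible sequences.

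The answer is as follows. For every prime $p$ and every Bockstein-free admissible generator $P^I\iota$ of $H^*(K(\Z,2n);\F_p)$, of length $\ell\ge1$, we construct a cycle of order $p$ on $SP^{p^\ell}(\PP^n)$ which is dual to it. The degree $p^\ell$ is the least possible, and Michelsohn's theorem is the case $p=2$, $\ell=1$. Together with the fundamental classes, these cycles freely generate a divided power subalgebra $\cA(q)$ of $H_*(\cK_{2q};\Z)$, and {\bf a class is algebraic if and only if it lies in $\cA(q)$}. More precisely, each generator has a weight, and
\[
CH_*(SP^d(\PP^q))\cong\cA(q)^{\text{weight}\le d},
\qquad
\varinjlim_d CH_*(\cC^q_d(\PP^n))\cong \cA(q)
\]
for all $d$ and all $n\ge q$ (Theorems 5.2 and 6.2). Equivalently, the algebraic classes are the Pontrjagin polynomials in the Schubert classes of the Grassmannians $\cC^q_1(\PP^n)$ (Corollary 6.3).

It follows that $SP^d(\PP^q)$ has non-algebraic $p$-torsion of even degree exactly when $q=2$ and $d\ge p^2+p$, or $q\ge3$ and $d\ge3p$ (Theorem 7.2). It also follows that the conjecture on joins is true up to a unitriangular change of basis, which cannot be omitted (Theorem 8.1).

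The closest earlier work is by Chen and Hu. They treated the limit Chow varieties with rational coefficients in [CH$_1$]. In [CH$_2$], building on Totaro's study of cyclic products [T], they proved that the integral cycle map of $SP^d(\PP^q)$ is split injective with cokernel killed by $d!$. They also computed the ranks, proved that $CH_i$ is stable for $d\ge i$, and found a non-algebraic class of order two for $q\ge3$, $d\ge6$. What we add is the determination of the torsion, the image and the product structure, the exact range of surjectivity at each prime, and the integral theorem for cycles of positive dimension. Split injectivity and stability are recovered along the way.

With $\F_p$ coefficients there are related calculations for motivic Eilenberg--MacLane spaces, due to Voevodsky [V] and to Bachmann and Hopkins (see [BH] and its references). The latter are phrased in terms of the Hopf ring of Ravenel and Wilson [RW], which also suggested Corollary 6.3. We do not use motivic methods. The homology classes that we realize are Cartan's [C]. The varieties that realize them are complex analogues of the cells of Fox and Neuwirth [FN], and the method of bounding Chow groups by cutting a variety into open subsets of affine spaces is taken from [T].

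One case remains open: for $n>q$ and $d<i$ we do not determine which classes of degree $2i$ are represented on the single variety $\cC^q_d(\PP^n)$. For $n>q$ the Chow groups of that variety need not inject into $H_*(\cK_{2q})$, even when $d\ge i$ (Proposition 6.4).

\head{\S1. Cycle spaces and divided powers}

Varieties are complex and reduced, but may be reducible. Homology is integral unless coefficients are shown. The Chow groups of a direct limit are, by definition, the direct limits of the Chow groups.

Fix the coordinate flag $\PP^0\subset\PP^1\subset\cdots$, with base point $\PP^0$. Put $\C^j=\PP^j-\PP^{j-1}$, $S^{2j}=\PP^j/\PP^{j-1}$ and $K_j=SP(S^{2j})$. By [DT], $K_j$ is a $K(\Z,2j)$. We write $\iota_j\in H^{2j}(K_j)$ for its fundamental class and for the reductions of that class. Put $\cK_{2q}=K_1\times\dots\times K_q$, and let $\Pi:SP(\PP^j)\to K_j$ be the quotient map.

Friedlander and Lawson [FL] define monoid homomorphisms $\rho_j:SP(\PP^q)\to SP(\PP^j)$, algebraic in each degree, by sending a point of $\PP^q=SP^q(\PP^1)$ to the sum of its $\binom qj$ sub-$j$-tuples. The map $\Pi\rho_j$ agrees with $\Pi$ on $SP(\PP^j)$, so it is constant on $SP(\PP^{j-1})$, and
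\[
\rho=(\Pi\rho_1,\dots,\Pi\rho_q):SP(\PP^q)\longrightarrow\cK_{2q}\tag{1.1}
\]
is a homotopy equivalence. Let $\Sigma$ send a cycle in $\PP^{n-1}$ to the cone over it in $\PP^n$ with vertex $[0:\dots:0:1]$. Let $\cC^q(\PP^n)$ be the limit of the $\cC^q_d(\PP^n)$ under addition of the linear space $\Sigma^{n-q}\PP^0$. Lawson's theorem [L] says that
\[
\Sigma^{n-q}:SP(\PP^q)\longrightarrow\cC^q(\PP^n)\tag{1.2}
\]
is a homotopy equivalence. We use (1.1) and (1.2) to identify the homology of $\cC^q(\PP^n)$ with that of $\cK_{2q}$. Under these identifications the inclusion of the Grassmannian $\cC^q_1(\PP^n)$ represents the total Chern class of the universal quotient bundle, and the join of cycles represents the cup product [LM], [FL].

Recall that divided powers $\gamma_m$ on an ideal are operations obeying the formal rules of $x\mapsto x^m/m!$. If $G$ is a commutative topological monoid, its singular chains form a simplicial commutative ring. Cartan's construction [C, Exp.~7--8] therefore gives divided powers on the classes of positive even degree in $H_*(G;R)$, for $R=\Z$ or $\F_p$, natural in $G$ and $R$. The chain formula for $\gamma_m$ is homogeneous of degree $m$. So if $x$ is carried by a map $f:Y\to G$, then $\gamma_m(x)$ is carried by the induced map $f^{(m)}:SP^m(Y)\to G$. If $Y$ is an irreducible projective variety of positive dimension, then
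\[
\gamma_m(f_*[Y])=f^{(m)}_*[SP^m(Y)].\tag{1.3}
\]
Indeed, it suffices to check this for $G=\coprod_m SP^m(Y)$. There both sides lie in the torsion-free top homology of $SP^m(Y)$, and both become $[Y]^m$ on multiplication by $m!$. Naturality for the diagonal of $G$ shows that for a primitive class $x$ mod $p$,
\[
\Delta_*\gamma_m(x)=\sum_{a+b=m}\gamma_a(x)\otimes\gamma_b(x).\tag{1.4}
\]

The algebraic counterpart is a theorem of Moonen and Polishchuk [MoP, Theorem 1.6]. Let $G=\coprod_{d\ge0}G_d$ be a commutative graded monoid of quasi-projective varieties with proper addition maps. Then formula (1.3), for irreducible closed subvarieties $Y\subset G_d$, defines divided powers on $CH_{>0}(G)$, natural for proper homomorphisms. For $G_d=SP^d(\PP^q)$ they pass to the limit $CH_*(SP(\PP^q))$, because the maps of the direct system are multiplication by the class of the base point.

\head{\S2. The algebras $\Gamma(M_n)$}

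Let $p$ be a prime. A sequence $I=(i_1,\dots,i_\ell)$ of positive integers is {\sl $p$-admissible} if $i_s\ge pi_{s+1}$ for all $s<\ell$. Put
\[
|I|=\sum i_s,\qquad \ex(I)=pi_1-(p-1)|I|.
\]
A nonempty sequence is always taken together with its prime. The empty sequence is admissible for every prime and has excess $0$.

For $n\ge1$ let $M_n$ be the abelian group with one generator $x_{I,n}$ for each admissible $I$ with $\ex(I)<n$, over all primes, and with the relations $p\,x_{I,n}=0$ for $I\ne\emptyset$. We give $x_{I,n}$
\[
\text{\sl dimension } n+(p-1)|I|\qquad\text{and}\qquad\text{\sl weight } p^{\ell}.
\]
Since $i_s\ge p^{\ell-s}$, the weight is at most the dimension. Let $\Gamma$ denote the free divided power algebra on an abelian group, and put
\[
\Gamma_q=\Gamma(M_1\oplus\dots\oplus M_q)=\Gamma(M_1)\otimes\dots\otimes\Gamma(M_q).
\]
Dimension and weight add under products and are multiplied by $m$ under $\gamma_m$. In each dimension $\Gamma_q$ is finitely generated.

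The $m$-th divided power of the group $\Z/p$ is cyclic of order $\gcd_{1\le j\le m}p^j\binom mj=p^{1+v_p(m)}$. This gives the additive structure.

\note{2.1} The group $\Gamma_q$ is the direct sum of the cyclic groups generated by the {\sl monomials} $\prod\gamma_{m_{I,n}}(x_{I,n})$. A monomial has infinite order if only empty sequences occur in it. It is zero if two different primes occur. Otherwise its order is $p^{v+1}$, where $p^v$ is the largest power of $p$ dividing all the $m_{I,n}$ with $I\neq\emptyset$.
\medskip

Deleting the first entry of an admissible sequence does not increase its excess. Moreover $\ex(I)=n$ means that $i_1=n+(p-1)(i_2+\dots+i_\ell)$. Hence the admissible sequences with $\ex(I)<n+1$ are exactly the sequences
\[
I=(p^{r-1}k,\dots,pk,k,J),\qquad r\ge0,\quad \ex(J)<n,\quad k=n+(p-1)|J|,\tag{2.2}
\]
and $r$ and $J$ are determined by $I$. For $r=0$ the formula means $I=J$.

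\begin{stmt}{LEMMA 2.3}
Let $B_1,B_2,\dots$ be graded rings which are commutative and have divided powers on the ideals $B_n^+$ of positive degree. Let $b\in B_1^+$, and let $\sigma:B_n^+\to B_{n+1}^+$ be additive maps which vanish on $(B_n^+)^2$. Then there are unique divided power homomorphisms $\phi:\Gamma(M_n)\to B_n$ such that, in the notation of {\rm(2.2)},
\[
\phi(x_{\emptyset,1})=b,\qquad \phi(x_{I,n+1})=\sigma\gamma_{p^r}\phi(x_{J,n}).
\]
If $\mu\in\Gamma(M_n)$ has weight $d>0$, then $\sigma\phi(\mu)$ is the image of an element of $M_{n+1}$ of weight $d$.
\end{stmt}

\begin{pf}
Suppose $\phi$ is defined on $\Gamma(M_n)$. Since $\gamma_j(y)\gamma_{m-j}(y)=\binom mj\gamma_m(y)$, the element $\sigma\gamma_m(y)$ is killed by $\binom mj$ for $0<j<m$. So for $m>1$ it is zero unless $m$ is a power of a prime $p$, and in that case it is killed by $p$. Thus the formula for $\phi(x_{I,n+1})$ respects the relations of $M_{n+1}$.

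The same remark shows that $\sigma\phi$ kills all monomials except the $\gamma_{p^r}(x_{J,n})$. If $r>0$ and $J\ne\emptyset$ belongs to a prime other than $p$, this monomial has order prime to $p$, so it is killed too. The remaining ones go to the elements $\phi(x_{I,n+1})$, and the weights agree.
\end{pf}

\head{\S3. The homology classes $\eta_{I,n}$}

The identification $\C^m\times\C^n=\C^{m+n}$ extends to a biadditive map $\kappa:K_m\wedge K_n\to K_{m+n}$ with $\kappa^*\iota_{m+n}=\iota_m\times\iota_n$. For classes of positive degree put
\[
a\circ y=\kappa_*(a\times y),\qquad \sigma y=[S^2]\circ y .
\]
The map $\sigma$ kills Pontrjagin products, because $\kappa(s,c+c')=\kappa(s,c)+\kappa(s,c')$ and the diagonal of $S^2$ is homologous to $S^2\vee S^2$. Classes in its image are carried by a suspension, so they are primitive mod $p$. Apply Lemma 2.3 with $B_n=H_{2*}(K_n)$ and $b=[S^2]$. We obtain
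\[
\phi:\Gamma(M_n)\longrightarrow H_{2*}(K_n),\qquad \eta_{I,n}=\phi(x_{I,n}).\tag{3.1}
\]
The $\eta_{I,n}$ are the classes which Cartan builds from double suspensions and divided powers alone. This section is classical in substance. We give proofs because we need the exact form of the statements.

Fix $p$. Let $P^i$ be the reduced power, with $P^i=Sq^{2i}$ if $p=2$, and put $P^I=P^{i_1}\cdots P^{i_\ell}$. For $y\in\widetilde H_*(K_n;\F_p)$ and a Steenrod operation $\theta$, write $\langle\theta,y\rangle$ for $\langle\theta\iota_n,y\rangle$. By stability $\langle\theta,\sigma y\rangle=\langle\theta,y\rangle$.

Call a class $a\in \widetilde H_*(K_N;\F_p)$ {\sl short} if it comes from $SP^p(S^{2N})$. By a theorem of Nakaoka [N] (see also [MiP, \S4]), a short class satisfies $\langle\theta,a\rangle=0$ for every admissible monomial $\theta$ of length at least two in the reduced powers, or in the squares if $p=2$. The use of $u^{-1}$ in the next proof follows Mitchell and Priddy [MiP].

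\begin{stmt}{LEMMA 3.2}
Let $a\in H_{2N+h}(K_N;\F_p)$ be short, let $y\in\widetilde H_*(K_n;\F_p)$, and let $I=(i_1,I')$ be admissible. Then
\[
\langle P^I,a\circ y\rangle=
\begin{cases}0&\text{if }h>2(p-1)i_1,\\
\langle P^{i_1},a\rangle\langle P^{I'},y\rangle&\text{if }h=2(p-1)i_1.\end{cases}
\]
\end{stmt}

\begin{pf}
Let $p$ be odd. By the Cartan formula the left side is $\sum\langle P^A,a\rangle\langle P^{I-A},y\rangle$, summed over sequences $A$ with $0\le a_s\le i_s$. Suppose $\langle P^A,a\rangle\ne0$ and put $k=|A|$. Then $k\ge i_1$, and $P^k$ occurs in the admissible expansion of $P^A$.

Consider the standard action $P^ju^m=\binom mju^{m+(p-1)j}$ on $\F_p[u,u^{-1}]$. Admissible monomials of length at least two kill $u^{-1}$, while $P^ku^{-1}\ne0$. Hence $P^Au^{-1}\ne0$. Let $a_s$ be the last nonzero entry of $A$. After $P^{a_s}$ is applied the exponent is $(p-1)a_s-1\ge0$, and each later operation multiplies it by at most $p$. Therefore
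\[
(p-1)k-1\le p^{s-1}\big((p-1)a_s-1\big)\le(p-1)i_1-p^{s-1}.
\]
This forces $s=1$ and $A=(i_1,0,\dots,0)$, which proves both cases. For $p=2$ apply the same argument to the operations $Sq^j$ and the sequence $2I$.
\end{pf}

\begin{stmt}{LEMMA 3.3}
If $\ex(I)<n$ and $y\in H_{2k}(K_n;\F_p)$ with $k>0$, then $\langle P^I,\gamma_p(y)\rangle=0$.
\end{stmt}

\begin{pf}
We may assume $k\ge n$ and $n+(p-1)|I|=pk$. Then $I\ne\emptyset$ and $pi_1=\ex(I)+(p-1)|I|<pk$. Choose a finite pointed complex $Y$ of dimension at most $2k$ and a pointed map $Y\to K_n$ carrying $y$. Then $\sigma^N\gamma_p(y)$ is carried by $SP^p(S^{2N}\wedge Y)$. The natural maps
\[
SP^p(S^{m})\wedge Y\longrightarrow SP^p(S^{m}\wedge Y)
\]
form a stable equivalence of spectra [BF, Lemma 4.1]. So for large $N$ the K\"unneth formula gives $\sigma^N\gamma_p(y)=\sum a_s\circ y_s$, with $a_s$ short and $\deg y_s\le2k$. Each $a_s$ has degree at least $2N+2(p-1)k$. Since $k>i_1$, Lemma 3.2 applies to every term.
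\end{pf}

\begin{stmt}{PROPOSITION 3.4}
For $p$-admissible $I,J$ of excess less than $n$ we have $\langle P^I\iota_n,\eta_{J,n}\rangle=\delta_{IJ}$. More generally, with products over all such sequences,
\[
\Big\langle\prod_I(P^I\iota_n)^{m_I},\ \prod_I\gamma_{m'_I}(\eta_{I,n})\Big\rangle=\prod_I\delta_{m_Im'_I}.
\]
\end{stmt}

\begin{pf}
The first assertion is clear for $n=1$. Assume it for $n$. The class $P^I\iota_n$ is primitive, so it kills Pontrjagin products. For $m>1$ the class $\gamma_m(\eta_{J,n})$ is, mod $p$, either decomposable or a unit multiple of $\gamma_p\gamma_{m/p}(\eta_{J,n})$. By Lemma 3.3, $P^I\iota_n$ therefore kills every monomial except $\eta_{I,n}$. The second assertion for $n$ follows on expanding the iterated coproduct by (1.4).

If $I$ is written as in (2.2), then $P^I\iota_n=(P^J\iota_n)^{p^r}$ and $\eta_{I,n+1}=\sigma\gamma_{p^r}(\eta_{J,n})$. So the second assertion for $n$ gives the first for $n+1$.
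\end{pf}

\begin{stmt}{PROPOSITION 3.5}
The product $\phi:\Gamma_q\to H_{2*}(\cK_{2q})$ of the maps {\rm(3.1)} is split injective as a map of graded groups.
\end{stmt}

\begin{pf}
The groups are finitely generated in each degree, so we may localize at a prime $p$. Each nonzero monomial $\mu$ then has a dual mod $p$ cohomology monomial, by Proposition 3.4. If $\mu$ has infinite order, its dual lifts to an integral class. If $\mu$ has order $p^{v+1}$, then by Note 2.1 its dual is the product of an integral class and a power $u^{p^v}$, with $u$ of even degree. The differentials of the Bockstein spectral sequence are derivations, so the first $v$ of them vanish on $u^{p^v}$. Hence the dual lifts to $\Z/p^{v+1}$ coefficients.

Evaluating these lifts defines a homomorphism $\psi:H_{2*}(\cK_{2q})_{(p)}\to(\Gamma_q)_{(p)}$ such that $\psi\phi$ is the identity mod $p$. By Nakayama's lemma $\psi\phi$ is onto, and hence an automorphism.
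\end{pf}

We write $\cA_n=\phi(\Gamma(M_n))$ and
\[
\cA(q)=\phi(\Gamma_q)=\cA_1\otimes\dots\otimes\cA_q\ \subset\ H_*(\cK_{2q}),
\]
and we carry the weight grading over to these rings.

\head{\S4. The algebraic cycles $\oW_T$}

Call a variety a {\sl quasi-cell} if it receives a finite bijective morphism from a nonempty open subset of an affine space. A {\sl paving} of a variety $X$ is a finite ordered partition into quasi-cells whose initial unions are closed. If $W$ is a quasi-cell and $Z$ is any variety, the map $a\mapsto a\times[W]$ from $CH_*(Z)$ to $CH_*(Z\times W)$ is onto. This follows from homotopy invariance and localization, since in characteristic zero a finite bijective morphism is bijective on cycles. Using localization again, for a paved variety $X$,
\[
CH_*(Z\times X)\text{ is spanned by the classes }a\times[\oW],\tag{4.1}
\]
where $a\in CH_*(Z)$ and $W$ runs over the quasi-cells of $X$.

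We pave $SP^d(\C^n)$ by recording which coordinates of the points coincide. The {\sl type} of an effective cycle on the point $\C^0$ is its degree. For $n\geq1$, an effective $0$-cycle on $\C^n=\C\times\C^{n-1}$ has a unique expression
\[
c=\sum_a\{z_a\}\times c_a
\]
with the $z_a$ distinct and the $c_a$ nonzero. Its {\sl type} is the multiset of the types of the $c_a$. Let $\nu(c)$ be the sum, over $1\le j\le n$, of the number of points in the projection of the support of $c$ to the first $j$ coordinates. The function $\nu$ is subadditive, and $\nu(c)=\sum_a(1+\nu(c_a))$. Both $\nu(c)$ and $\deg c$ depend only on the type.

For a type $T$ of degree $d$, let $W_T\subset SP^d(\C^n)$ be the set of cycles of type $T$. Let $V_T$ be its closure in $SP^d(\C^n)$, and $\oW_T$ its closure in $SP^d(\PP^n)$. If $T$ consists of distinct types $T_i$ with multiplicities $m_i$, the displayed sum defines a finite morphism
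\[
h_T:\prod_i SP^{m_i}(\C\times V_{T_i})\longrightarrow SP^d(\C^n).
\]

\begin{stmt}{LEMMA 4.2}
The map $h_T$ is birational onto $V_T$. The sets $W_T$ of degree $d$, ordered by increasing $\nu$, form a paving of $SP^d(\C^n)$.
\end{stmt}

\begin{pf}
We show by induction on $n$ that $W_T$ is a quasi-cell, open in $V_T$, and that $\nu<\nu(T)$ on $V_T-W_T$. The source of $h_T$ is irreducible. Let $O$ be its open subset where all the $z_a$ are distinct and each $c_a$ lies in the corresponding $W_{T_i}$. Then $h_T$ maps $O$ bijectively onto $W_T$. By subadditivity and induction it maps the complement of $O$ into $\{\nu<\nu(T)\}$. Hence $V_T$ is the image of $h_T$, the subset $W_T$ is open in it, and $O\to W_T$ is finite and bijective.

Now replace each $W_{T_i}$ by an open subset of an affine space $\C^{e_i}$ which maps finitely and bijectively to it. This replaces $O$ by an open subset of $\prod_iE_i$, where $E_i$ is the space of unordered $m_i$-tuples in $\C\times\C^{e_i}$ with distinct first coordinates. By Lagrange interpolation, such a tuple is the same as a monic square-free polynomial of degree $m_i$ together with $e_i$ polynomials of degree less than $m_i$. So $E_i$ is open in an affine space.
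\end{pf}

For $\mathbf d=(d_1,\dots,d_q)$ let $U_{\mathbf d}\subset SP(\PP^q)$ be the set of cycles having exactly $d_j$ points in $\C^j$ for each $j$, counted with multiplicity. Addition gives a finite bijective morphism $\prod_jSP^{d_j}(\C^j)\to U_{\mathbf d}$. List the indices as $\mathbf d(1),\mathbf d(2),\dots$, in increasing order of $\sum d_j$ and then of $\sum jd_j$. A limit of points of $\C^j$ lies in $\PP^j$, so the sets
\[
Y_s=U_{\mathbf d(1)}\cup\dots\cup U_{\mathbf d(s)}\tag{4.3}
\]
are closed. Every $SP^d(\PP^q)$ is one of them. Thus $SP^d(\PP^q)$ has a paving whose closures have the classes
\[
[\oW_{T_1}]\cdots[\oW_{T_q}],\qquad T_j\text{ a type on }\C^j,\quad\sum\deg T_j\le d.\tag{4.4}
\]
The only quasi-cell of dimension zero is the base point.

\begin{stmt}{PROPOSITION 4.5}
Let $n\geq1$ and $R_n=\bigoplus_dCH_*(SP^d(\C^n))$.

{\rm(i)} There is a surjective divided power homomorphism $\phi':\Gamma(M_n)\to R_n$ which preserves dimension and takes weight $d$ to the $d$-th summand.

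{\rm(ii)} For each type $T$ on $\C^n$, the homology class $\Pi_*[\oW_T]$ lies in the part of $\cA_n$ of weight at most $\deg T$.

{\rm(iii)} For each monomial $\mu\in\Gamma(M_n)$ of weight $d$ there is a type $T(\mu)$ of degree $d$ with $[V_{T(\mu)}]=\phi'(\mu)$ and $\Pi_*[\oW_{T(\mu)}]=\phi(\mu)$.
\end{stmt}

\begin{pf}
By Lemma 4.2 the summands of $R_n$ with $d>0$ have no classes of dimension zero. On them define $\sigma a$ to be the push-forward of $[\C]\times a$ under the finite map $(z,c)\mapsto\{z\}\times c$. Then $\sigma(ab)$ is a proper push-forward of $[\Delta]\times a\times b$, where $\Delta\subset\C^2$ is the diagonal. Since $\Delta$ is rationally trivial, $\sigma(ab)=0$. Lemma 2.3, with $b=[\C]$, now gives $\phi'$.

We claim that
\[
[V_T]=\prod_i\gamma_{m_i}\big(\sigma[V_{T_i}]\big),\qquad
\Pi_*[\oW_T]=\prod_i\gamma_{m_i}\big(\sigma\Pi_*[\oW_{T_i}]\big).\tag{4.6}
\]
When $n=1$ each $T_i$ is a positive integer $a$, and the term in parentheses means the class of the curve of $a$-fold points. In $R_1$ this class is $[\C]$ if $a=1$, and zero otherwise because $SP^a(\C)=\C^a$. In $H_2(K_1)$ it is $a\,\eta_{\emptyset,1}$.

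The first formula in (4.6) holds because $h_T$ is birational onto $V_T$. For the second, put $Y=\prod SP^{m_i}(\PP^1\times\oW_{T_i})$. The maps $\Pi$, $\kappa$ and addition give a continuous map $g:Y\to K_n$, and by (1.3) the right side is $g_*[Y]$. The closure of the graph of $h_T$ in $Y\times\oW_T$ maps birationally to both factors. On it $g$ and $\Pi$ agree on a dense set, hence everywhere. This proves (4.6).

Parts (i) and (ii) follow by induction on $n$ from (4.6) and the last assertion of Lemma 2.3. For (iii), let $T(\gamma_m(x_{\emptyset,1}))$ consist of $m$ copies of $1$. If $\mu=\prod\gamma_{m_I}(x_{I,n+1})$, let $T(\mu)$ consist of $m_I$ copies of $T(\gamma_{p^r}(x_{J,n}))$ for each $I$, with $r$ and $J$ as in (2.2). By induction different systems of exponents give different types, so (4.6) applies with the multiplicities $m_I$.
\end{pf}

\note{4.7} Write $V_{I,n}$ and $\oW_{I,n}$ for the varieties of type $T(x_{I,n})$. They have a simple recursive description: $V_{\emptyset,1}=\C$, and
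\[
V_{I,n+1}=\big\{\{z\}\times(c_1+\dots+c_{p^r})\ :\ z\in\C,\ c_a\in V_{J,n}\big\}.
\]
For $p=2$ and $I=(k)$ we get the pairs of points of $\C^n$ with the same first $n-k$ coordinates. Up to the order of the coordinates, $\oW_{(k),n}$ is thus the variety $\widetilde Q_{k,n}$ of [M], and $\eta_{(k),n}$ is the class $Sq_{2k,2n}$ represented there.

\head{\S5. The main theorem}

Section 4 bounds the Chow groups from above, and Section 3 bounds them from below. The following lemma lets us compare the two bounds.

\begin{stmt}{LEMMA 5.1}
Let $0=F_0\subset F_1\subset\dots\subset F_N=G$ be abelian groups. Suppose given finitely generated groups $B_s$, surjections $B_s\to F_s/F_{s-1}$, and a surjection $G\to\bigoplus B_s$. Then all these surjections are isomorphisms, and each $F_{s-1}$ is a direct summand of $F_s$.
\end{stmt}

\begin{pf}
For each $m\ge1$,
\[
|G/m|\le\prod|(F_s/F_{s-1})/m|\le\prod|B_s/m|\le|G/m|,
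\]
so equality holds throughout. The surjections are therefore isomorphisms mod $m$ for all $m$. As the groups are finitely generated, they are isomorphisms. Equality also makes each $F_{s-1}/m\to F_s/m$ injective. So $F_{s-1}$ is pure in $F_s$, and hence a summand.
\end{pf}

\begin{stmt}{THEOREM 5.2}
Let $q\ge1$ and $d\ge0$.

{\rm(a)} The cycle map followed by $\rho_*$ is a ring isomorphism $CH_*(SP(\PP^q))\to\cA(q)$.

{\rm(b)} Let $I$ be $p$-admissible of length $\ell$, with $\ex(I)<n$. There is a class
\[
\widehat\eta_{I,n}=[\oW_{I,n}]-[R_{I,n}]\ \in\ CH_{n+(p-1)|I|}\big(SP^{p^\ell}(\PP^n)\big),
\]
with the cycle $R_{I,n}$ supported outside $SP^{p^\ell}(\C^n)$, such that $\Pi_*\widehat\eta_{I,n}=\eta_{I,n}$. It has order exactly $p$ if $I\ne\emptyset$. No algebraic cycle on $SP^e(\PP^n)$ with $e<p^\ell$ pushes forward to $\eta_{I,n}$.

{\rm(c)} The assignment $x_{I,n}\mapsto\widehat\eta_{I,n}$, extended by products and divided powers, is an isomorphism from the part of $\Gamma_q$ of weight at most $d$ onto $CH_*(SP^d(\PP^q))$.

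{\rm(d)} A class in $H_*(SP^d(\PP^q))$ is algebraic if and only if its image under $\rho_*$ lies in $\cA(q)$.
\end{stmt}

\begin{pf}
(a) Call the map $\Phi$. It is a ring homomorphism to $H_*(\cK_{2q})$. Under $\Pi_*$ a class (4.4) on $SP(\PP^j)$ goes to zero unless $T_1,\dots,T_{j-1}$ are empty. So by Proposition 4.5(ii),
\[
\Pi_*\big([\oW_{T_1}]\cdots[\oW_{T_j}]\big)\in\cA_j\ \text{ has weight at most }\deg T_j.\tag{5.3}
\]
In each degree $(\rho_1,\dots,\rho_q)$ is a morphism to a product of varieties $SP^{d_j}(\PP^j)$. By (4.1) the Chow groups of this product are spanned by exterior products. Hence the image of $\Phi$ lies in $\cA(q)$.

Next we show by induction on $j$ that $\Phi$ maps $CH_*(SP(\PP^j))$ onto $\cA(j)\subset\cA(q)$, starting with $\cA(0)=\Z$. The image is a subring of $\cA(j)$ containing $\cA(j-1)$. By Proposition 4.5(iii) it maps onto the quotient $\cA(j)/\cA(j-1)^+\cA(j)=\cA_j$. Induction on the degree shows that it is all of $\cA(j)$. Thus $\Phi$ is onto.

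Fix a dimension $i$. Put $G=CH_i(SP(\PP^q))$, and let $F_s\subset G$ be the image of $CH_i(Y_s)$, with $Y_s$ as in (4.3). Let $B_s\subset\Gamma_q$ be the part of dimension $i$ whose weights in the $q$ tensor factors are given by $\mathbf d(s)$. Only finitely many $B_s$ are nonzero. Proposition 4.5(i), formula (4.1) and the exact sequence
\[
CH_i(Y_{s-1})\longrightarrow CH_i(Y_s)\longrightarrow CH_i(U_{\mathbf d(s)})\longrightarrow0\tag{5.4}
\]
give surjections $B_s\to CH_i(U_{\mathbf d(s)})\to F_s/F_{s-1}$. By Proposition 3.5, $\Phi$ gives a surjection $G\to\bigoplus B_s$. Lemma 5.1 shows that all these maps are isomorphisms, which proves (a).

It also follows that $\phi'$ is an isomorphism. By induction on $s$, each $CH_i(Y_s)$ injects into $G$ and (5.4) is split short exact. From now on we regard $CH_*(SP^d(\PP^q))$ as a subgroup of $CH_*(SP(\PP^q))$. It is a direct summand.

(b) Take $q=n$. For each $e$ choose a splitting of the restriction from $CH_*(SP^e(\PP^n))$ to $CH_*(SP^e(\C^n))$. Composing these with $\phi'$ gives an additive map $\lambda:\Gamma(M_n)\to CH_*(SP(\PP^n))$. If $\mu$ is a monomial of weight $e$, then $\lambda(\mu)-[\oW_{T(\mu)}]$ comes from $SP^e(\PP^n)-SP^e(\C^n)$. All quasi-cells of that set have $\deg T_n<e$. By (5.3) and Proposition 4.5(iii),
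\[
\Pi_*\lambda(\mu)\equiv\phi(\mu)\quad\text{modulo terms of weight less than }e .
\]
So $\Pi_*\lambda:\Gamma(M_n)\to\cA_n$ is an isomorphism, and $(\Pi_*\lambda)^{-1}\eta_{I,n}$ equals $x_{I,n}$ plus terms of lower weight. The class
\[
\widehat\eta_{I,n}=\lambda(\Pi_*\lambda)^{-1}\eta_{I,n}
\]
therefore lies in $CH_*(SP^{p^\ell}(\PP^n))$ and restricts to $[V_{I,n}]$. It pushes forward to $\eta_{I,n}$ and has the same order. The last assertion follows from (5.3), since $\eta_{I,n}$ is nonzero of weight $p^\ell$.

(c) By (b) the assignment extends to a divided power homomorphism $\Gamma_q\to CH_*(SP(\PP^q))$. Restriction from $\bigoplus_eCH_*(SP^e(\PP^j))$ to $R_j$ respects products and divided powers, and takes $\widehat\eta_{I,j}$ to $\phi'(x_{I,j})$. So the homomorphism takes $B_s$ into $F_s$ and induces the isomorphism $B_s\to F_s/F_{s-1}$ found above. Since $SP^d(\PP^q)$ is one of the $Y_s$, this proves (c).

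(d) By (a), it suffices to find for each $N\ge d$ a left inverse of $H_*(SP^d(\PP^q))\to H_*(SP^N(\PP^q))$ which preserves algebraic classes. Such retractions are constructed in [CH$_2$]. Here is a short argument based on Steenrod's splitting [St]. Write $\Z\cdot X$ for the free topological abelian group on $X$, so that $\pi_*(\Z\cdot X)=H_*(X)$ by [DT]. Define $r:SP^N(\PP^q)\to\Z\cdot SP^d(\PP^q)$ by
\[
r(x_1+\dots+x_N)=\sum_{|S|\le d}\ \sum_{S'\subset S}(-1)^{|S-S'|}\Big\{\sum_{a\in S'}x_a\Big\},
\]
where $S\subset\{1,\dots,N\}$ and cycles are padded with base points. The inner sum vanishes if $x_a$ is the base point for some $a\in S$. It follows that $r(c)=\{c\}$ for $c\in SP^d(\PP^q)$, so $r$ induces a left inverse on homology.

If $V$ is a subvariety of dimension $i$, then $r(V)\subset\Z\cdot V'$, where $V'$ is the set of subcycles of degree at most $d$ of members of $V$. This is a closed algebraic set of dimension at most $i$. So $r_*[V]$ comes from $H_{2i}(V')$, which is spanned by fundamental classes of components.
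\end{pf}

\note{5.5} Together with Note 2.1, part (c) lists the cyclic summands of every $CH_i(SP^d(\PP^q))$. For $q=2$ there are two generators of infinite order, of weight $1$ and dimensions $1$ and $2$. For each prime power $p^r>1$ there is one generator of order $p$, weight $p^r$ and dimension $p^r+1$. For example,
\[
CH_6(SP^4(\PP^2))\cong\Z^2\oplus\Z/4\oplus\Z/2\oplus\Z/3 .
\]

\head{\S6. Passing to Chow varieties}

The equivalence (1.2) does not by itself control algebraic cycles on the varieties $\cC^q_d(\PP^n)$. For that we combine the deformations in Lawson's proof with the K\"unneth property (4.1).

Let $X$ be a smooth connected projective variety. A {\sl family} is a morphism from $X$ to some $\cC^q_d(\PP^n)$. Let $\sim$ be the equivalence relation on families generated by $F|_{X\times0}\sim F|_{X\times1}$, for morphisms $F:X\times\C\to\cC^q_d(\PP^n)$. It is compatible with sums and with $\Sigma$, and equivalent families induce the same map on Chow groups. We use the standard description of morphisms from a smooth variety $S$ to $\cC^q_d(\PP^n)$: they correspond to effective cycles of codimension $q$ on $S\times\PP^n$ which are equidimensional over $S$ and whose fibres, in the sense of intersection theory, have degree $d$ [K, I.3]. The two deformations in the next proof are Lawson's [L].

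\begin{stmt}{LEMMA 6.1}
For each family $f$ of cycles of codimension $q$ in $\PP^n$ there are families $g,g'$ of $0$-cycles in $\PP^q$ with $f+\Sigma^{n-q}g\sim\Sigma^{n-q}g'$.
\end{stmt}

\begin{pf}
Let $n>q$, $H=\{z_n=0\}=\PP^{n-1}$ and $v=(0,\dots,0,1)$. Suppose first that no cycle $f(x)$ has a component in $H$. For $t\ne0$, pull $f(x)$ back by the automorphism $[z]\mapsto[z_0:\dots:z_{n-1}:tz_n]$. Take the closure of this family over $X\times\C$. Its fibre over $(x,0)$ lies in the cone over $f(x)\cap H$, so it has the right dimension, and as a cycle it is $\Sigma(f(x)\cdot H)$. Hence $f\sim\Sigma(f\cdot H)$.

Now let $f$ be arbitrary and let $e>\dim X$. Vanishing on a given variety of positive dimension imposes at least $e+1$ conditions on forms of degree $e$. So a general form $G$ of degree $e$ vanishes on no component of any $f(x)$, and we may normalize it by $G(v)=1$. In $\PP^{n+1}$, with coordinates $[z:w]$, consider the divisors
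\[
D_t:\quad w^e+t\,(G(z)-z_n^e)=0,\qquad t\in\C.
\]
They all miss the points $[0:1]$ and $[v:1]$. Form the cone over $f(x)$ with vertex $[0:1]$, intersect it with $D_t$, and push the result forward by $[z:w]\mapsto[z-wv]$. The intersection is proper because $D_t$ misses the vertex. The projection is finite on $D_t$ because $D_t$ misses its centre. We thus obtain a morphism $(x,t)\mapsto f_t(x)$ on $X\times\C$, with $f_0=ef$.

The preimage of $H$ under the projection lies in the hyperplane $w=z_n$. That hyperplane meets the cone in a copy of the support of $f(x)$, and on it $D_1$ is given by $G=0$. So no $f_1(x)$ has a component in $H$, and the first paragraph gives $ef\sim\Sigma g$. In the same way $(e+1)f\sim\Sigma g'$. Hence $f+\Sigma g\sim\Sigma g'$.

Finally we iterate. If $g+\Sigma^kh_1\sim\Sigma^kh_2$ and $g'+\Sigma^kh_3\sim\Sigma^kh_4$, then $f+\Sigma^{k+1}(h_2+h_3)\sim\Sigma^{k+1}(h_1+h_4)$.
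\end{pf}

\begin{stmt}{THEOREM 6.2}
For all $n\ge q\ge1$, the cycle map is an isomorphism of $CH_*(\cC^q(\PP^n))$ onto the direct summand $\cA(q)$ of $H_*(\cK_{2q})$. If $d\ge i$, the classes in $H_{2i}(\cK_{2q})$ represented by algebraic cycles on $\cC^q_d(\PP^n)$ are exactly those in $\cA(q)$.
\end{stmt}

\begin{pf}
Write $\Sigma$ for $\Sigma^{n-q}$. By Theorem 5.2(a), the first assertion will follow if the ring homomorphism $\Sigma_*:CH_*(SP(\PP^q))\to CH_*(\cC^q(\PP^n))$ is onto. Suppose it is onto in dimensions less than $i$. By resolution of singularities, $CH_i(\cC^q(\PP^n))$ is spanned by classes $f_*[X]$, where $f$ is a family and $\dim X=i$. Choose $g$ and $g'$ as in Lemma 6.1. By (4.1) and (4.4),
\[
(f,g)_*[X]=a\times[\text{base point}]+\sum_ka_k\times b_k,
\]
where $\dim b_k>0$ and so $\dim a_k<i$. Projecting to the first factor shows that $a=f_*[X]$. Pushing forward by $(c,c')\mapsto c+\Sigma c'$ gives
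\[
\Sigma_*g'_*[X]=(f+\Sigma g)_*[X]=f_*[X]+\sum_ka_k\cdot\Sigma_*b_k .
\]
By induction the $a_k$ lie in the image of $\Sigma_*$. Hence so does $f_*[X]$.

The second assertion follows from the first and Theorem 5.2(c), since weight never exceeds dimension.
\end{pf}

\begin{stmt}{COROLLARY 6.3}
The ring $\cA(q)$ is generated by the classes of the Schubert varieties in the Grassmannians $\cC^q_1(\PP^n)$, $n\ge q$.
\end{stmt}

\begin{pf}
By Theorem 6.2 these classes lie in $\cA(q)$. They span the image of $H_*(BU(q))$ under the total Chern class map. It suffices to show that, for every $p$, this image spans the indecomposables of $\cA(q)/p$. The indecomposables have the basis $\gamma_{p^r}(\eta_{J,j})$. By Proposition 3.4 and (2.2), the dual basis consists of the $P^I\iota_j$ with $\ex(I)\le j\le q$. So we must show that the corresponding classes $P^Ic_j\in H^*(BU(q);\F_p)$ are linearly independent.

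Given a relation, let $j$ be the least index occurring in it, and restrict to $(\PP^\infty)^j$. The higher Chern classes vanish there, and we obtain a relation among the $P^I(u_1\cdots u_j)$ with $\ex(I)\le j$. These are independent by the classical argument of Serre and Cartan: in the lexicographically leading monomial of $P^I(u_1\cdots u_j)$, exactly $i_s-pi_{s+1}$ variables have exponent $p^s$, for each $s\geq1$.
\end{pf}

For $n>q$ the limit in the first assertion of Theorem 6.2 is necessary. For space curves and $i>d$ this is shown in [CH$_3$]. The following example shows that it is necessary even when $i\le d$.

\begin{stmt}{PROPOSITION 6.4}
Let $n=511$, $q=502$, $d=9!=362880$ and $i=262116$. There is an algebraic $i$-cycle on $\cC^q_d(\PP^n)$ which has infinite order in $H_{2i}(\cC^q_d(\PP^n))$ and is zero in $H_{2i}(\cK_{2q})$.
\end{stmt}

\begin{pf}
The Segre variety $Z=(\PP^1)^9\subset\PP^{511}$ has degree $9!$. Its orbit $O$ under $PGL_{512}$ has dimension $512^2-1-27=i$. Since $Z$ is linearly normal and $H^1(\mathcal O_Z)=H^1(T_Z)=0$, every section of its normal bundle comes from a vector field on $\PP^{511}$. So the orbit is open in the Hilbert scheme. By Hironaka's lemma [H, III.9.12], a family of cycles over a smooth curve which has the member $Z$ is flat with scheme-theoretic fibre $Z$. Hence $O$ is also open in the Chow variety.

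Since $i\le d$, Theorems 5.2 and 6.2 give $y\in CH_i(SP^d(\PP^q))$ with the same image in $H_{2i}(\cK_{2q})$ as $[\overline O]$. Suspended $0$-cycles are sums of linear spaces, so they do not lie in $O$. Therefore $[\overline O]-\Sigma^{9}_*y$ restricts to the fundamental class in the Borel--Moore homology of $O$, which has infinite order.
\end{pf}

Thus neither the Chow groups nor the rational homology of general Chow varieties stabilize in the range $i\le d$. This should be compared with the stable ranges quoted in [CH$_3$, \S1], none of which is used here.

\head{\S7. The classes which are not algebraic}

Modulo $p$ the Bockstein $\beta$ gives the only obstruction to algebraicity.

\begin{stmt}{PROPOSITION 7.1}
The annihilator of $\cA(q)$ in $H^*(\cK_{2q};\F_p)$ is the ideal generated by the classes $\theta\iota_j$, where $\theta$ lies in the two-sided ideal of the Steenrod algebra generated by $\beta$.
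\end{stmt}

\begin{pf}
These classes vanish on every product of Grassmannians mapped into $\cK_{2q}$, since such a product has no odd cohomology. By Corollary 6.3 the ideal annihilates $\cA(q)$. By the theorem of Serre and Cartan [C], the quotient by the ideal is spanned by the monomials in the $P^I\iota_j$ with $\ex(I)<j$. These are independent on $\cA(q)$ by Proposition 3.4.
\end{pf}

\begin{stmt}{THEOREM 7.2}
The cokernel of $CH_*(SP^d(\PP^q))\to H_{2*}(SP^d(\PP^q))$ is finite, and it has $p$-torsion if and only if
\[
q=2\ \text{ and }\ d\ge p^2+p,\qquad\text{or}\qquad q\ge3\ \text{ and }\ d\ge3p .
\]
In particular, all the even homology of $SP^d(\PP^q)$ is algebraic if and only if $q=1$ or $d\le5$.
\end{stmt}

\begin{pf}
We use the known mod $p$ Betti numbers of symmetric products [C], [D], [N], [Mi]. Those of $SP^d(\PP^q)$ are the dimensions of the part of weight at most $d$ in the algebra which is polynomial on the even members and exterior on the odd members of the following list. First come $\iota_1,\dots,\iota_q$, of weight $1$. Then come pairs $v,\beta v$, both of weight $p^\ell$, where
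\[
v=P^{i_1}\beta^{\epsilon_1}P^{i_2}\cdots\beta^{\epsilon_{\ell-1}}P^{i_\ell}\iota_j,
\qquad \ell\ge1,\quad i_\ell\ge1,\quad\epsilon_s\in\{0,1\},\quad i_s\ge pi_{s+1}+\epsilon_s,
\]
and $2i_1$ is less than the degree of the class to which $P^{i_1}$ is applied. For $p=2$ this is the usual polynomial description, with the squares of the odd generators listed separately. Let $E$ be the set of those $v$ with all $\epsilon_s=0$. These are the $P^I\iota_j$ with $I\ne\emptyset$ and $\ex(I)<j$.

We form series in which the coefficient of $z^dt^k$ refers to degree $k$ on $SP^d(\PP^q)$. The rational Betti numbers have the series $F=\prod_{j=0}^q(1-zt^{2j})^{-1}$. Put $[v]=z^{p^\ell}t^{\deg v}$, and
\[
g_v=\frac{[v]}{1-[v]}\quad(\deg v\text{ even}),\qquad
g_v=\frac{[v]}{1-t[v]}\quad(\deg v\text{ odd}).
\]
The mod $p$ Betti numbers have the series $F\prod_v(1+(1+t)g_v)$. For a nonempty finite set $S$ of $v$'s put $g_S=\prod_{v\in S}g_v$. By the universal coefficient theorem, the finite cyclic $p$-primary summands of the integral homology are counted by $F\sum_S(1+t)^{|S|-1}g_S$.

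By Theorem 5.2 and Proposition 3.5, the Chow groups are direct summands of the homology, of the same rank. By Note 2.1 their finite cyclic $p$-primary summands are counted by $F\sum_{S\subset E}g_S$. So those of the cokernel are counted by the part of even degree in $t$ of
\[
F\cdot\Big(\sum_S(1+t)^{|S|-1}g_S-\sum_{S\subset E}g_S\Big).\tag{7.3}
\]
Each $S$ makes a contribution with nonnegative coefficients. It contributes terms of even degree in exactly three cases:
\begin{itemize}
\item[(1)] $S\subset E$ and $|S|\ge3$;
\item[(2)] $S\not\subset E$ and $|S|\ge2$;
\item[(3)] $S=\{v\}$ with $v\notin E$ of even degree.
\end{itemize}
It then contributes for precisely those $d$ which are at least the total weight of $S$.

For $q=1$ there is no $v$. Let $q\ge2$. Every $v\notin E$ has weight at least $p^2$. So the least weight in case (2) is $p^2+p$, attained by $\{P^1\iota_2,\ P^{p+1}\beta P^1\iota_2\}$. In case (3) two Bocksteins are needed, so the weight is at least $p^3>p^2+p$. In case (1) the least weight is $p+p^2+p^3$ if $q=2$, by Note 5.5. If $q\ge3$ it is $3p$, attained by $\{P^1\iota_2,P^1\iota_3,P^2\iota_3\}$. Since $3p\le p^2+p$, the theorem follows.
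\end{pf}

For example, case (2) with $p=2$ gives a non-algebraic class in $H_{20}(SP^6(\PP^2))$.

\head{\S8. Joins}

Michelsohn conjectured [M, \S7] that the iterated joins of the classes $Sq_{2k_s,2n_s}$ correspond to Cartan's admissible sequences $(2k_1,\dots,2k_\ell)$. We can now say in what sense this holds, at every prime.

Let $n_s>i_s>0$ and $n=\sum n_s$. The join of the cycles $\widehat\eta_{(i_s),n_s}$ gives a class in $H_*(\cK_{2n})$. Since the join represents the cup product, its projection to the top factor $K_n$ is $\eta_{(i_1),n_1}\circ\dots\circ\eta_{(i_\ell),n_\ell}$.

\begin{stmt}{THEOREM 8.1}
If $I=(i_1,\dots,i_\ell)$ is $p$-admissible, then
\[
\eta_{(i_1),n_1}\circ\dots\circ\eta_{(i_\ell),n_\ell}=\eta_{I,n}+\sum_{J>I}a_J\,\eta_{J,n},\qquad a_J\in\F_p,
\]
where $J$ runs over the $p$-admissible sequences with $|J|=|I|$ which follow $I$ in lexicographic order. If $\ell\ge2$, then $a_J=1$ for the sequence $J=(|I|)$ of length one.
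\end{stmt}

\begin{pf}
The join is algebraic, so Theorem 6.2 gives $\cA_a^+\circ\cA_b^+\subset\cA_{a+b}^+$. The first factor on the left lies in $\sigma\cA_{n_1-1}^+$. So the product lies in $\sigma\cA_{n-1}^+$, which is contained in $\phi(M_n)$ by Lemma 2.3. The product is killed by $p$, and is therefore a combination of the $\eta_{J,n}$ with $J$ $p$-admissible and $|J|=|I|$. All such $J$ have $\ex(J)\le|I|<n$.

By Proposition 3.4 the coefficient of $\eta_{J,n}$ is the value of $P^J$ on the product. Each $\eta_{(k),m}$ is short by Proposition 4.5(iii), and $\langle P^k,\eta_{(k),m}\rangle=1$. Lemma 3.2 and induction on $\ell$ now show that the coefficient is $0$ for $J<I$ and $1$ for $J=I$. For $J=(|I|)$ the Cartan formula gives $\prod_s\langle P^{i_s},\eta_{(i_s),n_s}\rangle=1$.
\end{pf}

So if $n\ge2k$, the admissible joins with $|I|=k$ form a basis for the span of Cartan's classes $\eta_{I,n}$ with $|I|=k$. For $\ell\ge2$ such a join is never equal to $\eta_{I,n}$ itself. Moreover all these joins have $|I|<n$, whereas for $n\ge2$ there are generators $\eta_{I,n}$ with $|I|$ arbitrarily large. Those generators, beginning with $\eta_{(2,1),2}\in H_{10}(K(\Z,4))$, are represented by the varieties of Note 4.7.

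\end{document}
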